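# A short proof of the orthogonal expansion for stopped Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dorogovtsev and Riabov constructed an analogue of the Itô–Wiener expansion for Brownian motion stopped at an arbitrary continuous barrier. We give a short proof of their theorem. It uses no partial differential equation, no smoothness of the survival probability and no approximation of the barrier. The drift of the conditioned process is found by squeezing one Cameron–Martin shift between two step functions.

## 1. The theorem and its earlier proofs

Let $w$ be the canonical Brownian motion on $[0,1]$, with law $P$ and augmented filtration $(\mathcal F_t)$. Let $g:[0,1]\to\mathbb R$ be continuous, with $g(0)>0$. Put
$$
\tau=\inf\{t:w_t=g(t)\}\quad(\inf\emptyset=1),\qquad \eta_t=w_{t\wedge\tau},\qquad A_t=\{w<g\text{ on }[0,t]\}.
$$
The events $A_t$ and $\{\tau\ge t\}$ differ only within the null set $\{w_t=g(t)\}$. Write $L^2(\eta)=L^2(\sigma(\eta),P)$. This is the $L^2$ space of the law of $\eta$, under the identification $f\mapsto f(\eta)$.

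For $0\le s\le t\le 1$ define
$$
\alpha^t(s,y)=P\big(y+w_{r-s}<g(r)\text{ for all }r\in[s,t]\big),\qquad b^t(s,y)=\partial_y\log\alpha^t(s,y)\quad(y<g(s)).
$$
We read $\partial_y$ as the right derivative. This is only a convention: by Lemma 1, the two-sided derivative exists at all but countably many $y<g(s)$, so both readings give the same operators below.

Let $L^2_{\rm sym}$ denote symmetric square integrable functions. Let $I_n^w$ be the multiple Wiener–Itô integral, that is, $n!$ times the iterated integral. For $a\in L^2_{\rm sym}([0,t]^n)$ define, on $A_t$,
$$
J^t_na=\sum_{m=0}^n(-1)^m\binom nm\int_{[0,t]^m}I^w_{n-m}\big(a(\cdot,s)\big)\prod_{i=1}^m b^t(s_i,w_{s_i})\,ds. \tag{1}
$$
A kernel on $[0,1]^n$ is restricted to $[0,t]^n$ before $J_n^t$ is applied. Finally, let $\mathcal I_0c=c$ for $c\in\mathbb R$, and for $n\ge1$ let
$$
\mathcal I_na=n\int_0^\tau J^t_{n-1}\big(a(\cdot,t)\big)\,dw_t,\qquad a\in L^2_{\rm sym}([0,1]^n). \tag{2}
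$$

**Theorem** (Dorogovtsev–Riabov [3, Theorem 5.2]). *The operators $\mathcal I_n:L^2_{\rm sym}([0,1]^n)\to L^2(\eta)$ are well-defined isomorphic embeddings. Their ranges are mutually orthogonal, and*
$$
L^2(\eta)=\bigoplus_{n\ge0}\mathcal I_n\big(L^2_{\rm sym}([0,1]^n)\big).
$$
*Moreover, $P(\tau=1)>0$, and for $n\ge1$*
$$
E(\mathcal I_na)^2=n!\int_{[0,1]^n}a(s)^2\,P(\tau\ge\max_i s_i)\,ds. \tag{3}
$$

### Earlier proofs

The main difficulty is to show that, under $Q_t=P(\,\cdot\mid A_t)$, the process
$$
B^t_s=w_s-\int_0^s b^t(r,w_r)\,dr,\qquad 0\le s\le t, \tag{4}
$$
is a Brownian motion and generates $\mathcal F_t$.

The proof in [3, §§3–4] has the following steps.

1. Prove that $\alpha$ is jointly continuous.
2. Derive a first-passage representation of $\alpha$. Deduce that $\alpha$ is smooth in $y$ and that its derivatives converge when the barrier is approximated.
3. For $C^1$ barriers, find the Clark representation of the survival indicator from a parabolic boundary value problem.
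4. Pass to the limit to reach continuous barriers.
5. Apply Girsanov's theorem, Gronwall's inequality and Souslin's theorem.

Riabov [9, §2] proved a multidimensional version for exit times from fixed domains. That proof also goes through a Clark representation, using hypoellipticity, boundary behaviour of Green functions and exhaustion by smooth domains. The paper [10] quotes the expansion and computes its kernels. Recently, Liang [5] expressed the ordinary chaos kernels of $1_{A_t}$ through spatial derivatives, using parabolic equations for $C^2$ barriers.

Steps 1–4 can be shortened by importing the interior regularity of parabolic functions [2] and then localising Itô's formula. All these routes rest on the regularity of $\alpha$ and the equation it solves. I know of no earlier proof that avoids them.

### What is new

The theorem is that of [3]; the contribution is the proof. Lemma 2 obtains the drift in (4) directly from two inclusions of events, for every continuous barrier at once. It replaces steps 1–4 and the use of Girsanov's theorem. I have not found this argument in the literature. Besides measurability, we need only that $\alpha$ is positive, nonincreasing and log-concave in $y$. We never use even its continuity in time.

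The other ideas are known. Differentiating a change of measure is Bismut's method [1]. Log-concavity is a standard consequence of Prékopa's theorem [8]; we prove it in a few lines by the path switching of Karlin and McGregor [4]. Stability of an equation with monotone drift is classical; see [6] for a related use of log-concavity. Section 4 follows the scheme of [3], including its use of the Hermite addition formula. It also supplies the measurability in $t$ that is left implicit there.

## 2. Textbook facts

Besides the strong Markov property and the reflection principle, we use four facts from [7, §1.1] and [11, Chapters IV, V, VIII]. None involves a barrier.

**Cameron–Martin formula.** Let $X$ be a Brownian motion on $[u,t]$, and let $k=\int_u^\cdot\dot k\,dr$ with $\dot k\in L^2$ deterministic. Then the law of $X+k$ has density $\exp(\int\dot k\,dX-\frac12\int\dot k^2dr)$ with respect to the law of $X$.

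**Lévy's theorem.** A continuous martingale starting at $0$, with quadratic variation $s$ at time $s$, is a Brownian motion.

**Itô representation.** The map $h\mapsto\int_0^1h\,dw$ is an isometry from the progressive processes in $L^2(dt\otimes P)$ onto the centred elements of $L^2(\mathcal F_1)$. Also, $E[\int_0^1h\,dw\mid\mathcal F_\tau]=\int_0^\tau h\,dw$.

**Wiener chaos.** For a Brownian motion $B$ on $[0,t]$, the maps $I_n^B/\sqrt{n!}$ are isometries on $L^2_{\rm sym}([0,t]^n)$, and $L^2(\sigma(B))$ is the orthogonal sum of their ranges. If $\|f\|_2=1$, then $I_n^B(f^{\otimes n})=H_n(\int f\,dB)$, where $H_n$ is the monic Hermite polynomial.

Call a kernel *elementary* if it is a linear combination of kernels $f^{\otimes n}$ with $f$ a step function. By polarisation, elementary kernels are dense in $L^2_{\rm sym}$.

## 3. Brownian motion conditioned to survive

Fix $t\in(0,1]$. In this section all paths end at time $t$, and we drop $t$ from $\alpha^t,b^t,A_t,Q_t,B^t$. An inequality between paths is meant at every time of their common domain.

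**Lemma 1.** *On $(-\infty,g(s))$, the function $\log\alpha(s,\cdot)$ is finite, nonincreasing and concave. Hence $b(s,\cdot)$ exists and is nonpositive and nonincreasing. For each path $x\in A$, the function $s\mapsto b(s,x_s)$ is bounded.*

*Proof.* Let $\delta>0$. By uniform continuity, there is $c\ge 0$ such that $g(r)\ge g(s)-\delta/2-c(r-s)$ for all $s\le r$. Thus, whenever $y\le g(s)-\delta$,
$$
\alpha(s,y)\ge p_\delta:=P(w_r+cr<\delta/2\text{ for all }r\le1).
$$
Here $p_\delta>0$ by the reflection principle and the Cameron–Martin formula. So $\log\alpha(s,\cdot)$ is finite, and it is clearly nonincreasing.

Start independent Brownian motions $X,Y$ at time $s$ from $y$ and $y+\varepsilon$, where $\varepsilon>0$. Exchange their paths after their first meeting, if there is one. By the strong Markov property, the new pair $(X',Y')$ has the same law as $(X,Y)$. Since $X'\le Y$ and $Y'\le\max(X,Y)$,
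$$
\{X<g,\ Y+\varepsilon<g\}\subset\{X'+\varepsilon<g,\ Y'<g\}.
$$
Taking probabilities gives $\alpha(s,y)\,\alpha(s,y+2\varepsilon)\le\alpha(s,y+\varepsilon)^2$. Thus $\log\alpha(s,\cdot)$ is midpoint concave and monotone, hence concave.

Finally, a path $x\in A$ satisfies $x\le g-2\delta$ for some $\delta>0$. By concavity,
$$
0\ge b(s,x_s)\ge\frac1\delta\log\frac{\alpha(s,x_s+\delta)}{\alpha(s,x_s)}\ge\frac{\log p_\delta}{\delta}.\qquad\square
$$

In particular, $P(A)=\alpha(0,0)>0$. The function $\alpha^t(s,y)$ is Borel in $(t,s,y)$ by Fubini's theorem. So is $b^t(s,y)$, as a limit of difference quotients. Thus $Q$ is well defined, and (4) makes sense for every path in $A$.

**Lemma 2.** *Under $Q$, the process $B$ is a Brownian motion.*

*Proof.* Fix $0\le u<v\le t$ and $y<g(u)$. Let $X$ be a Brownian motion on $[u,t]$ started at $y$, and write $\widehat E_{u,y}=E[\,\cdot\mid X<g]$. The ramp
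$$
k(r)=\min\Big(\frac{r-u}{v-u},\,1\Big),\qquad u\le r\le t,
$$
satisfies $1\ge k\ge1_{[v,t]}$. Therefore, for $\varepsilon>0$,
$$
\{X+\varepsilon<g\}\ \subset\ \{X+\varepsilon k<g\}\ \subset\ \{X+\varepsilon1_{[v,t]}<g\}. \tag{5}
$$
The first event has probability $\alpha(u,y+\varepsilon)$. The probability of the second is given by the Cameron–Martin formula. By the Markov property at $v$, the probability of the third is
$$
E\big[1_{\{X<g\text{ on }[u,v]\}}\,\alpha(v,X_v+\varepsilon)\big]
=E\Big[\frac{\alpha(v,X_v+\varepsilon)}{\alpha(v,X_v)};\ X<g\Big].
$$
Dividing the three probabilities by $\alpha(u,y)$ gives
$$
\frac{\alpha(u,y+\varepsilon)}{\alpha(u,y)}
\le\widehat E_{u,y}\exp\Big(\frac{\varepsilon(X_v-y)-\varepsilon^2/2}{v-u}\Big)
\le\widehat E_{u,y}\frac{\alpha(v,X_v+\varepsilon)}{\alpha(v,X_v)}.
$$
Subtract $1$, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. In the middle, dominated convergence applies because $X_v$ has all exponential moments. On the right, the difference quotients are nonpositive, so Fatou's lemma bounds the upper limit of their expectations by the expectation of their limit. We obtain
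$$
b(u,y)\le\widehat E_{u,y}\frac{X_v-y}{v-u}\le\widehat E_{u,y}\,b(v,X_v).
$$

Put $b_r=b(r,w_r)$. By the Markov property, the $Q$-conditional law of $w|_{[u,t]}$ given $\mathcal F_u$ is that of $X$ under $\widehat E_{u,w_u}$. Hence
$$
b_u\ \le\ E_Q\Big[\frac{w_v-w_u}{v-u}\,\Big|\,\mathcal F_u\Big]\ \le\ E_Q[b_v\mid\mathcal F_u]. \tag{6}
$$
Taking $u=0$ shows that $E_Q|b_v|\le|b(0,0)|<\infty$ for all $v$.

Now fix $s<t$ and $C\in\mathcal F_s$. For $r\in[s,t]$, set $m(r)=E_Q[1_Cw_r]$ and $\beta(r)=E_Q[1_Cb_r]$. By (6),
$$
(v-u)\,\beta(u)\le m(v)-m(u)\le(v-u)\,\beta(v),\qquad s\le u<v\le t.
$$
So $\beta$ is nondecreasing, and $m(v)-m(s)$ lies between the lower and upper Riemann sums of $\beta$ for every partition of $[s,v]$. Therefore $m(v)-m(s)=\int_s^v\beta(r)\,dr$. By Fubini's theorem, this says $E_Q[1_C(B_v-B_s)]=0$.

Thus $B$ is a continuous $Q$-martingale. Its quadratic variation at time $s$ is $s$, since $Q\ll P$ and $B-w$ is continuous with finite variation. Lévy's theorem completes the proof. $\square$

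**Lemma 3.** *On $A$, the processes $B$ and $w|_{[0,t]}$ generate the same $\sigma$-field.*

*Proof.* For $x,x'\in A$, put $z=x-x'$ and $\zeta=B(x)-B(x')$. Suppose $z_v>0$, and let $u$ be the last zero of $z$ before $v$. Since $x>x'$ on $(u,v]$ and $b(r,\cdot)$ is nonincreasing,
$$
z_v=\zeta_v-\zeta_u+\int_u^v\big(b(r,x_r)-b(r,x'_r)\big)\,dr\le2\|\zeta\|_\infty.
$$
By symmetry, $\|x-x'\|_\infty\le2\|B(x)-B(x')\|_\infty$. So the Borel map $x\mapsto B(x)$ on $A$ has a continuous inverse on its image, which proves the claim. $\square$

## 4. Proof of the theorem

**Step 1: the expansion at a fixed time.** We claim that
$$
J_n^ta=I_n^{B^t}a\qquad Q_t\text{-a.s.} \tag{7}
$$
Let $a=f^{\otimes n}$, where $f$ is a step function of norm $1$ in $L^2([0,t])$. Then (7) is the addition formula
$$
\sum_m\binom nmH_{n-m}(x)\,y^m=H_n(x+y),
$$
with $x=\int_0^tf\,dw$ and $y=-\int_0^tf(s)\,b^t(s,w_s)\,ds$. So (7) holds for elementary kernels.

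For general $a$, the function $s\mapsto I^w_{n-m}(a(\cdot,s))$ is a random element of $L^2([0,t]^m)$ whose squared norm has $P$-mean $(n-m)!\,\|a\|_2^2$. The product in (1) is bounded on each path in $A_t$, by Lemma 1. By Cauchy–Schwarz, (1) is therefore well defined and depends continuously on $a$, in $Q_t$-probability. The right side of (7) is also continuous in $a$, so (7) follows by density.

Lemmas 2 and 3 and the Wiener chaos decomposition now give:

$(*)$ *The maps $J_n^t/\sqrt{n!}$ are isometries, and $L^2(\mathcal F_t,Q_t)$ is the orthogonal sum of their ranges.*

**Step 2: the integrals (2) exist and belong to $L^2(\eta)$.** For $n\ge1$, put $U_na(t)=n1_{A_t}J^t_{n-1}(a(\cdot,t))$. By $(*)$, for almost every $t$,
$$
E\big[U_na(t)\,U_la'(t)\big]=\delta_{nl}\;n\cdot n!\;P(A_t)\int_{[0,t]^{n-1}}a(s,t)\,a'(s,t)\,ds. \tag{8}
$$
For $a=f^{\otimes n}$ with $f$ a step function, (1) expresses $U_na(t)$ as a polynomial in $f(t)$, iterated Itô integrals up to time $t$, and $1_{A_t}\int_0^tf(s)b^t(s,w_s)\,ds$, multiplied by $1_{A_t}$. Hence $U_na$ is progressive for elementary $a$.

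For general $a$, choose elementary $a_j$ with $\sum_j\|a_j-a\|_2^2<\infty$. By (8), for almost every $t$ we have $U_na_j(t)\to U_na(t)$ almost surely. So $U_na$ has a progressive version, which is square integrable by (8). Thus $\mathcal I_na=\int_0^1U_na\,dw$ is well defined.

Every integral $\int_0^\tau h\,dw$, with $h$ progressive and square integrable, belongs to $L^2(\eta)$. By density, it suffices to check this for $h=\xi(w)1_{(u,v]}$, where $\xi$ is a bounded Borel function of the path up to time $u$. In that case the integral equals $\xi(\eta)(\eta_v-\eta_u)$.

**Step 3: orthogonality and norms.** Integrate (8) over $t$. The Itô isometry gives orthogonality of the ranges. It also gives (3), on splitting $[0,1]^n$ according to which coordinate is largest. Since $P(\tau=1)=P(A_1)>0$, the resulting bounds
$$
P(\tau=1)\,n!\,\|a\|_2^2\le E(\mathcal I_na)^2\le n!\,\|a\|_2^2
$$
show that $\mathcal I_n$ is an isomorphic embedding. In particular, its range is closed.

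**Step 4: completeness.** Let $F\in L^2(\eta)$ be orthogonal to all the ranges. Then $F$ is centred and $\mathcal F_\tau$-measurable, so
$$
F=\int_0^11_{A_t}h_t\,dw_t
$$
for some square integrable progressive $h$.

Take $n\ge1$, a kernel $e\in L^2_{\rm sym}([0,1]^{n-1})$ and a bounded Borel function $\varphi$. Let $a\in L^2_{\rm sym}([0,1]^n)$ be the kernel with $a(s,t)=e(s)\varphi(t)$ whenever all $s_i<t$. Then
$$
0=E[F\,\mathcal I_na]=n\int_0^1\varphi(t)\,P(A_t)\,E_{Q_t}\big[h_t\,J^t_{n-1}e\big]\,dt.
$$
As $\varphi$ is arbitrary, $E_{Q_t}[h_tJ^t_{n-1}e]=0$ for almost every $t$.

For each $n$, let $e$ range over a countable dense set. Its restrictions are dense in $L^2_{\rm sym}([0,t]^{n-1})$ for every $t$. So, outside a single null set of times, $h_t$ belongs to $L^2(\mathcal F_t,Q_t)$ and is orthogonal to the range of every $J^t_{n-1}$. By $(*)$, $1_{A_t}h_t=0$ almost surely for these $t$. Hence $F=0$. $\blacksquare$
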